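\documentclass[12pt]{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Survival of the renewal contact process on finite graphs]{The exact survival criterion for the renewal contact process on finite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Consider the contact process on a connected graph with $k$ vertices, $2\le k<\infty$, in which infections occur at rate $\lambda>0$ and cures occur at the points of independent renewal processes with an arbitrary waiting time distribution $\mu$. We show that the infection survives with positive probability if and only if $\sum_n U[n,n+1)^k<\infty$, where $U$ is the renewal measure. For $k\ge4$ and every $\mu$, this is equivalent to $\int_1^\infty m(t)^{-k}dt<\infty$, where $m(t)=\int_0^t\mu(s,\infty)ds$. For $k=2,3$ the equivalence holds for regularly varying tails but not in general: there are arbitrarily heavy tails for which the infection dies out. In particular, if $\mu(t,\infty)=t^{-\alpha}L(t)$ with $0\le\alpha<1$ and $L$ slowly varying, then survival occurs exactly when $k>1/(1-\alpha)$, or $k=1/(1-\alpha)$ and $\int_1^\infty t^{-1}L(t)^{-k}dt<\infty$. This closes the gap in a theorem of Fontes, Gomes and Sanchis, including the critical case.
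\end{abstract}

\maketitle

\noindent AMS 2020 Subject Classifications: 60K35; 60K05; 82B43

\noindent Keywords and Phrases: Contact process; Renewal measure; Phase transition; Heavy tails

\section{Introduction}

\noindent The renewal contact process, introduced in \cite{FMMV} and \cite{FMV}, is obtained from the Harris contact process by letting the cures at each site follow a renewal process, with waiting time distribution $\mu$. On $\ZZ^d$, its critical infection rate $\lambda_c$ is positive when $\mu$ has slightly more than a first moment \cite{FMUV}. It vanishes when the tail of $\mu$ is heavier than $t^{-\alpha}$ for some $\alpha<1$ and satisfies two regularity conditions \cite{FMMV,FMUV}. For survival at large infection rates in dimension one, see \cite{SV,CL}.

Fontes, Gomes and Sanchis \cite{FGS} discovered that heavy tails allow the infection to survive even on a finite connected graph. Let $k$ be the number of vertices, and let the tail of $\mu$ be regularly varying with index $-\alpha$, where $1/2<\alpha<1$. They proved, for every infection rate,
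\[
\text{extinction if }\ k<2+\frac{2\alpha-1}{(1-\alpha)(2-\alpha)},\qquad \text{survival if }\ k>\frac1{1-\alpha}.
\]
For each $k\ge3$ this leaves an interval of values of $\alpha$ undecided; for $k=3$ it is $[2/3,(5-\sqrt{13})/2]$. Their survival proof uses the strong renewal theorem \cite{E70}, which for $\alpha\le1/2$ requires a further hypothesis \cite{CD}. Kurt, Reitmeier and T\'obi\'as \cite{KRT} later obtained the same two bounds for a model with dormancy. We know of no sharper ones.

In this article we decide between survival and extinction for every finite connected graph, every infection rate and every $\mu$. We first show that the infection dies out almost surely exactly when, infinitely often, all $k$ individuals receive a cure within a bounded amount of time. This gives a criterion in terms of the renewal measure. For renewal processes on the integers it is the classical criterion for $k$ independent copies to meet infinitely often (see \cite{AB} for the intersection of two renewal processes), and it is akin to the condition for multiple points of L\'evy processes in \cite{LRS}.

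We then ask whether the criterion can be read off the tail of $\mu$. This is not clear, since the tail does not determine the local behavior of the renewal measure. The answer depends on $k$. On four or more vertices, an integral test on the tail is necessary and sufficient, with no assumption on $\mu$. On two or three vertices the same test is valid for regularly varying tails, but no lower bound on the tail is by itself enough for survival. It follows that the threshold $1/(1-\alpha)$ above is the correct one, and that at the threshold the outcome depends on the slowly varying factor. It also follows that the regularity conditions can be dropped from the theorem of \cite{FMMV} on infinite graphs.

Two ingredients of our survival proof come from \cite{FGS}: the reinfection of the whole graph along a spanning walk, and the treatment of simultaneous cures. The strong renewal theorem is replaced by an estimate on the level sets of the characteristic function of $\mu$. There we use the idea of Hal\'asz \cite{H} that sums of such level sets lie in larger level sets, together with the Poisson integral bound for functions with positive real part that is familiar from Kolmogorov's weak type inequality.

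\smallskip

Section \ref{sec: main} defines the model and states the result, Theorem \ref{th: main}. Section \ref{sec: survival} deals with survival and Section \ref{sec: extinction} with extinction. Two Fourier estimates are proved in the Appendix.

\section{Preliminaries and Main Result}\label{sec: main}

\noindent Let $\mu$ be a probability measure on $(0,\infty)$, and let $T,T_1,T_2,\ldots$ be independent with law $\mu$. Put $S_0=0$, $S_n=T_1+\cdots+T_n$ and $R=\{S_n;\ n\ge1\}$. We write
\[
U(B)=\sum_{n\ge0}P(S_n\in B),\qquad u_n=U[n,n+1),
\]
\[
m(t)=\EE[\min(T,t)]=\int_0^t\mu(s,\infty)\,ds .
\]
The measure $U$ is finite on bounded sets. For $n\ge1$ let $q_n$ be the probability that $R$ meets $[n,n+1)$. The strong Markov property at the first renewal in that interval gives
\begin{equation}\label{eq: qu}
q_n\le u_n\le u_0\,q_n .
\end{equation}
We say that $\mu$ has a \textit{regularly varying tail} if
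\begin{equation}\label{eq: rv}
\mu(t,\infty)=t^{-\alpha}L(t),\qquad \alpha\ge0,\quad L\text{ slowly varying}.
\end{equation}
This is assumed only where stated. If \eqref{eq: rv} holds with $\alpha<1$, Karamata's theorem gives
\begin{equation}\label{eq: karamata}
m(t)\sim \frac{t^{1-\alpha}L(t)}{1-\alpha},\qquad t\to\infty .
\end{equation}
The symbol $|A|$ stands for cardinality or for Lebesgue measure, according to the context. The letters $c,C$ denote positive finite constants, which may depend on the parameters of the model and may change from line to line.

Let $\psi(\theta)=1-\EE[e^{i\theta T}]$. The zeros of $\psi$ form a proper closed subgroup of $\RR$, so we may fix $\eta\in(0,1]$ such that $\psi\neq0$ on $(0,2\eta]$. For $j\ge0$ set
\begin{equation}\label{eq: level}
\Theta_j=\{\theta\in[0,\eta];\ |\psi(\theta)|\le4^{-j}\},\qquad \ell_j=|\Theta_j| .
\end{equation}
The following auxiliary result is proved in the Appendix.

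\begin{proposition}\label{pr: fourier}
For every $\mu$ and every integer $k\ge2$,
\[
\sum_{n\ge0}u_n^k<\infty\quad\Longleftrightarrow\quad\sum_{j\ge0}4^{jk}\ell_j^{\,k-1}<\infty .
\]
\end{proposition}

The Renewal Contact Process (RCP) on a connected graph $G=(V,E)$ is built from the usual graphical representation. Each site $x\in V$ carries a copy $R_x=\{S^x_n=T^x_1+\cdots+T^x_n;\ n\ge1\}$ of $R$, whose points are the \textit{cure marks} of $x$. Each edge $e\in E$ carries a Poisson process $R_e$ of rate $\lambda>0$, whose points are the \textit{infection marks} of $e$. All these processes are independent. A \textit{path} from $(x,s)$ to $(y,t)$ is a c\`adl\`ag function $\gamma:[s,t]\to V$ with $\gamma(s)=x$ and $\gamma(t)=y$ such that
\begin{itemize}
\item $r\notin R_{\gamma(r)}$ for every $r\in[s,t]$;
\item if $\gamma$ jumps at time $r$, then $e=\langle\gamma(r-),\gamma(r)\rangle$ is an edge and $r\in R_e$.
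\end{itemize}
Fix $v_0\in V$. The infected set $\zeta_t$ consists of the sites $y$ for which there is a path from $(v_0,0)$ to $(y,t)$. We say that the RCP \textit{survives} if $P(\zeta_t\ne\emptyset,\ \forall t>0)>0$, and that it \textit{dies out} otherwise.

\begin{theorem}\label{th: main}
Let $G=(V,E)$ be a finite connected graph with $k=|V|\ge2$, and let $\lambda>0$.
\begin{enumerate}
\item For every $\mu$, the RCP survives if and only if
\begin{equation}\label{eq: U}
\sum_{n\ge0}u_n^k<\infty .
\end{equation}
\item If $k\ge4$ and $\mu$ is arbitrary, or if $k\in\{2,3\}$ and $\mu$ has a regularly varying tail, then the RCP survives if and only if
\begin{equation}\label{eq: M}
\int_1^\infty\frac{dt}{m(t)^k}<\infty .
\end{equation}
Condition \eqref{eq: M} is necessary for survival for all $k$ and $\mu$.
\item For every function $h$ with $h(t)\to0$ as $t\to\infty$, there is a law $\mu$ with a bounded density such that $\mu(t,\infty)\ge h(t)$ for all large $t$, and the RCP dies out whenever $k\le3$.
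\end{enumerate}
\end{theorem}

Item (2) and \eqref{eq: karamata} settle the problem studied in \cite{FGS}.

\begin{corollary}\label{cr: rv}
Assume \eqref{eq: rv} with $0\le\alpha<1$. For every $\lambda>0$, the RCP on a connected graph with $k$ vertices, $2\le k<\infty$, survives if and only if
\[
k>\frac1{1-\alpha},\qquad\text{or}\qquad k=\frac1{1-\alpha}\ \text{ and }\ \int_1^\infty\frac{dt}{t\,L(t)^k}<\infty .
\]
\end{corollary}

Survival on a connected subgraph containing $v_0$ implies survival on the whole graph, and $m(t)\ge t\mu(t,\infty)$. So item (2) also gives the following.

\begin{corollary}\label{cr: infinite}
Suppose that $\mu(t,\infty)\ge t^{-\alpha}$ for some $\alpha<1$ and all large $t$. Then for every $\lambda>0$ the RCP survives on every connected, locally finite graph with more than $\max\{3,1/(1-\alpha)\}$ vertices. In particular $\lambda_c=0$ on every infinite such graph.
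\end{corollary}

\begin{remark}\
\begin{enumerate}
\item If $\alpha=1-1/k$ and $L(t)\sim(\log t)^\beta$, then the RCP on $k$ vertices survives exactly when $\beta>1/k$. A pure power tail thus gives extinction at the critical size.
\item Item (1) and Proposition \ref{pr: fourier} give a test in terms of the characteristic function of $\mu$, which covers the cases left out of item (2).
\item For $k\ge4$, survival is preserved when $\mu$ is replaced by a stochastically larger law, since this increases $m$.
\item An atom of $\mu$ at $0$, of mass less than $1$, could be allowed. Conditioning $\mu$ on $(0,\infty)$ does not change the law of the set of positive cure times, and it multiplies $U$ and $m$ by constants.
\end{enumerate}
\end{remark}

\section{Survival}\label{sec: survival}

\noindent This section proves the survival statements in items (1) and (2) of Theorem \ref{th: main}. For item (1) we look backwards from the moment of extinction, until every individual has been seen to receive a cure mark. During that stretch of time the whole graph cannot have been reinfected, and this has a cost exponential in the length of the stretch. Under \eqref{eq: U}, the expected number of such stretches is therefore finite.

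Call an interval $[a,b]$, $a<b$, a \textit{sweep} if there is a path from $(x,a)$ to $(y,b)$ for all $x,y\in V$. If $[a,b]$ is a sweep and $\zeta_a\neq\emptyset$, then $\zeta_b=V$. Let $\mathcal R$ be the $\sigma$-algebra generated by the cure marks. The first lemma is the ``stairway of infection'' of \cite{FGS}.

\begin{lemma}\label{lm: sweep}
For every $\delta>0$ there is $p(\delta)>0$ with the following property. Given $\mathcal R$, closed intervals of length $\delta$ that have disjoint interiors and contain no cure mark are sweeps independently of each other, each with probability at least $p(\delta)$.
\end{lemma}

\begin{proof}
Take a walk in $G$ that visits all the vertices and then visits them all again, and let $e_1,\ldots,e_l$ be its successive edges. It has a sub-walk from any vertex to any other. Cut an interval without cure marks into $l$ equal parts. If for each $i$ the interior of the $i$-th part contains a mark of $R_{e_i}$, then the interval is a sweep. So $p(\delta)=(1-e^{-\lambda\delta/l})^l$ will do. Independence holds because the Poisson processes have independent increments.
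\end{proof}

For integers $n\ge1$ and $r\ge0$, let $B_{n,r}$ be the event that every site has a cure mark in $(n,n+r+1]$ and no sweep is contained in $[n+1,n+r]$. The second requirement is void when $r\le1$.

\begin{lemma}\label{lm: death}
Let $N\ge1$ be an integer. If $\zeta_N=V$ and $\zeta_t=\emptyset$ for some $t$, then $B_{n,r}$ occurs for some $n\ge N$ and $r\ge0$.
\end{lemma}

\begin{proof}
Let $M\ge N$ be the integer with $\zeta_M\ne\emptyset$ and $\zeta_{M+1}=\emptyset$. Since $\zeta_N=V$, every site has a cure mark in $(N,M+1]$. Let $n\in[N,M]$ be the largest integer such that every site has a cure mark in $(n,M+1]$, and put $r=M-n$. By maximality, some site $y$ has no cure mark in $(n+1,M+1]$. Suppose that $[a,b]\subset[n+1,M]$ is a sweep. As $\zeta_a\ne\emptyset$, we get $y\in\zeta_b$, and hence $y\in\zeta_{M+1}$, a contradiction. So $B_{n,r}$ occurs.
\end{proof}

\begin{proposition}\label{pr: sum}
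We have $\sum_{n\ge1}\sum_{r\ge0}P(B_{n,r})\le C\sum_{n\ge0}u_n^k$.
\end{proposition}

\begin{proof}
Let $I=(n,n+r+1]$, and let $H$ be the event that every site has a cure mark in $I$. By independence and H\"older's inequality,
\[
P(H)\le U(I)^k\le(r+2)^{k-1}\sum_{i=0}^{r+1}u_{n+i}^k .
\]
The sum of the right hand side over $n$ is at most $(r+2)^k\sum_nu_n^k$. It is thus enough to show that $P(B_{n,r}\mid H)\le Ce^{-cr}$ whenever $r\ge2$ and $P(H)>0$.

Fix an integer $K$ with $\EE[e^{-T}]^K\le e^{-2}$. We use the independence of the sites, the strong Markov property at the first mark of $R_x$ in $I$, and Markov's inequality, to get
\[
P\big(|R_x\cap I|>Kr\bigm| H\big)\le P(S_{Kr}\le r+1)\le e^{r+1}\,\EE[e^{-T}]^{Kr}\le e^{1-r}.
\]
Divide $[n+1,n+r]$ into $6kK(r-1)\ge3kKr$ closed intervals of length $\delta=1/(6kK)$. A cure mark belongs to at most two of them. So if no site has more than $Kr$ marks in $I$, then at least $r$ of the intervals contain no cure mark. Since $H\in\mathcal R$, Lemma \ref{lm: sweep} gives
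\[
P(B_{n,r}\mid H)\le ke^{1-r}+(1-p(\delta))^r .\qedhere
\]
\end{proof}

\subsection{Proof of survival in item (1) of Theorem \ref{th: main}}
Assume \eqref{eq: U}, and let $\Gamma=\{\bigcap_{x\in V}R_x=\emptyset\}$. We claim that $P(\Gamma)>0$. Otherwise there is almost surely a first common cure time. All the renewal processes start afresh at that time, so there are almost surely infinitely many common cure times. This contradicts the Borel--Cantelli lemma, since $[n,n+1)$ contains one with probability at most $u_n^k$.

For an integer $N\ge1$ define
\[
\Gamma_N=\Gamma\cap\Big\{N\notin\bigcup_{x\in V}R_x\Big\},\qquad D_N=\bigcap_{n\ge N}\bigcap_{r\ge0}B_{n,r}^c .
\]
We have $P(\Gamma_N)\ge P(\Gamma)-ku_N$ with $u_N\to0$, and $P(D_N)\to1$ by Proposition \ref{pr: sum}. Fix $N$ such that $P(\Gamma_N\cap D_N)>0$.

On $\Gamma_N$ we have $P(\zeta_N=V\mid\mathcal R)>0$. Indeed, the cure marks cut $(0,N)$ into finitely many open intervals, and by Lemma \ref{lm: sweep} there is a positive conditional probability that each of them contains a sweep. At each cure time some site is not cured, and the next sweep then reinfects the whole graph. As $N$ is not a cure time, this gives $\zeta_N=V$.

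Given $\mathcal R$, the events $\{\zeta_N=V\}$ and $D_N$ depend on the infection marks in disjoint time intervals, so they are conditionally independent. By Lemma \ref{lm: death},
\[
P(\zeta_t\ne\emptyset,\ \forall t>0)\ge\EE\big[\one_{\Gamma_N}\,P(\zeta_N=V\mid\mathcal R)\,P(D_N\mid\mathcal R)\big]>0 .
\]

\subsection{Level sets of the characteristic function}
To pass from \eqref{eq: M} to \eqref{eq: U}, we compare the numbers $\ell_j$ of \eqref{eq: level} with their analogues for the Laplace transform. The function $\Psi(s)=1-\EE[e^{-sT}]$ is an increasing bijection from $(0,\infty)$ to $(0,1)$. For $j\ge1$ define $s_j$ by $\Psi(s_j)=4^{-j}$, so that $s_j\downarrow0$. For $x\ge0$ we have $\frac12\min(x,1)\le1-e^{-x}\le\min(x,1)$ and $|1-e^{ix}|\le2\min(x,1)$. Hence
\begin{equation}\label{eq: Psi}
\tfrac12\,s\,m(1/s)\le\Psi(s)\le s\,m(1/s),\qquad |\psi(\theta)|\le4\Psi(s)\ \text{ for }|\theta|\le s .
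\end{equation}

\begin{lemma}\label{lm: s}
If \eqref{eq: M} holds, then $\sum_{j\ge1}4^{jk}s_j^{k-1}<\infty$.
\end{lemma}

\begin{proof}
Since $s\le s_j$ is equivalent to $4^j\le1/\Psi(s)$, the sum equals
\[
(k-1)\int_0^{s_1}s^{k-2}\sum_{j\ge1:\,4^j\le1/\Psi(s)}4^{jk}\,ds\le C\int_0^{s_1}\frac{s^{k-2}}{\Psi(s)^k}\,ds\le C\int_{1/s_1}^\infty\frac{dt}{m(t)^k},
\]
where the last step uses \eqref{eq: Psi} and the substitution $t=1/s$.
\end{proof}

The even function $\rho=|\psi|^{1/2}$ is subadditive:
\begin{equation}\label{eq: subadd}
\rho(a+b)\le\rho(a)+\rho(b),\qquad a,b\in\RR .
\end{equation}
This standard fact follows from the identity
\[
\psi(a+b)=\psi(a)+\psi(b)-\EE[(1-e^{iaT})(1-e^{ibT})]
\]
and the Cauchy--Schwarz inequality, because $\EE|1-e^{iaT}|^2=2\re\psi(a)\le2\rho(a)^2$.

We can now prove the main estimate, which holds for every $\mu$.

\begin{proposition}\label{pr: recursion}
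There is $j_0\ge2$ such that, for all integers $j\ge j_0$ and $d\ge1$,
\[
\ell_{j+d}\le8\pi\big(4^{-d}s_j+8^{-d}\ell_{j-2}\big).
\]
\end{proposition}

\begin{proof}
Choose $j_0\ge2$ so that $s_{j_0}\le\eta$ and $\rho>2^{2-j_0}$ on $[\eta,2\eta]$. Given $j\ge j_0$ and $d\ge1$, write
\[
s=s_j,\qquad\delta=4^{-j-d},\qquad A=\Theta_{j+d},\qquad A^+=A+[0,s].
\]
The set $A$ is compact and contains $0$. The proposition follows from the two inequalities
\begin{equation}\label{eq: two}
|A^+|\le s+2^{-d}\ell_{j-2},\qquad\quad |A|\le8\pi\,4^{-d}\,|A^+| .
\end{equation}

For the first one, let $b=\max A$ and let $l$ be an integer with $0\le l<2^d$. A point of $lb+A^+$ is a sum of at most $2^d$ elements of $A$ and one element of $[0,s]$. We have $\rho\le2^{-j-d}$ on $A$, and $\rho\le2^{1-j}$ on $[0,s]$ by \eqref{eq: Psi}. By \eqref{eq: subadd}, the value of $\rho$ at each partial sum is at most $2^{-j}+2^{1-j}<2^{2-j}$. So no partial sum lies in $[\eta,2\eta]$. The summands belong to $[0,\eta]$, so the partial sums cannot jump over that interval either. It follows that $lb+A^+\subset\Theta_{j-2}$. The $2^d$ sets $lb+(A^+\cap[0,b))$ are disjoint, and each has measure at least $|A^+|-s$ because $A^+\subset[0,b+s]$. Thus $2^d(|A^+|-s)\le\ell_{j-2}$.

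For the second one, note that $\re\psi\ge0$. So the function
\[
g=\re\frac1{\delta+\psi}=\frac{\delta+\re\psi}{|\delta+\psi|^2}
\]
is positive on $\RR$, and it is at least $1/(4\delta)$ on $A$. We have the uniformly convergent expansion
\begin{equation}\label{eq: resolvent}
\frac1{\delta+\psi(\theta)}=\sum_{n\ge0}(1+\delta)^{-n-1}\,\EE[e^{i\theta S_n}] .
\end{equation}
Integrating it against the Cauchy density with center $x\in\RR$ and scale $s$, and using $S_n\ge0$, we get
\begin{align*}
\int_\RR\frac{s\,g(\theta)\,d\theta}{\pi(s^2+(\theta-x)^2)}&=\re\sum_{n\ge0}(1+\delta)^{-n-1}\,\EE[e^{ixS_n-sS_n}]\\
&\le\sum_{n\ge0}(1-\Psi(s))^n=4^j .
\end{align*}
That density is at least $1/(2\pi s)$ on $[x-s,x]$. Therefore
\[
|A\cap[x-s,x]|\le2\pi s\cdot4\delta\cdot4^j=8\pi s\,4^{-d} .
\]
The left hand side vanishes for $x\notin A^+$, and its integral over $x\in\RR$ is $s|A|$. This proves the second inequality in \eqref{eq: two}.
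\end{proof}

\subsection{Proof of survival in item (2) of Theorem \ref{th: main}}
Assume \eqref{eq: M}. By the survival part of item (1) and Proposition \ref{pr: fourier}, it is enough to show that
\begin{equation}\label{eq: goal}
\sum_{j\ge0}4^{jk}\ell_j^{\,k-1}<\infty .
\end{equation}

Suppose first that $k\ge4$. Then
\[
z:=4^{k/(k-1)}\le4^{4/3}<8 .
\]
Put $x_j=z^j\ell_j$ and $y_j=z^js_j$. The terms of \eqref{eq: goal} are the numbers $x_j^{k-1}$, and Lemma \ref{lm: s} says that $Y=(\sum_jy_j^{k-1})^{1/(k-1)}$ is finite. Fix $d$ so large that $8\pi z^2(z/8)^d\le1/2$. Proposition \ref{pr: recursion} gives
\[
x_{j+d}\le Cy_j+\tfrac12x_{j-2},\qquad j\ge j_0 .
\]
By Minkowski's inequality, the finite numbers $X_J=(\sum_{j\le J}x_j^{k-1})^{1/(k-1)}$ satisfy $X_J\le X_{j_0+d}+CY+\frac12X_J$. They are therefore bounded, which is \eqref{eq: goal}.

Suppose now that $k\ge2$ and that \eqref{eq: rv} holds. If $\alpha\ge1$, then $m(t)=O(t^\epsilon)$ for every $\epsilon>0$, which contradicts \eqref{eq: M}. If $0<\alpha<1$, then $\mu(t,2t]\sim(1-2^{-\alpha})\mu(t,\infty)$. By \eqref{eq: karamata} and \eqref{eq: Psi}, for small $\theta>0$,
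\[
|\psi(\theta)|\ge\EE[1-\cos\theta T]\ge(1-\cos1)\,\mu(1/\theta,2/\theta]\ge c\,\Psi(\theta).
\]
As $\psi$ is continuous and has no zero in $(0,\eta]$, there is an integer $d\ge0$ such that $|\psi|\ge4^{-d}\Psi$ on all of $(0,\eta]$. Then $\ell_{j+d}\le s_j$, and \eqref{eq: goal} follows from Lemma \ref{lm: s}. Finally, if $\alpha=0$, then $\ell_j\le C\,32^{-j}$ by Proposition \ref{pr: slow} in the Appendix. This gives \eqref{eq: goal} because $4^k<32^{k-1}$ for $k\ge2$.

\section{Extinction}\label{sec: extinction}

\noindent Here we prove the remaining statements of Theorem \ref{th: main}. When \eqref{eq: U} fails, we find infinitely many time intervals of a fixed length in which every individual is cured. One of them will contain no infection mark, and the infection ends there.

\begin{proposition}\label{pr: meet}
If $\sum_nu_n^k=\infty$, then almost surely there are infinitely many integers $n$ such that every site has a cure mark in $(n,n+3]$.
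\end{proposition}

\begin{proof}
Let $A_n$ be the event that every site has a cure mark in $[n,n+1)$. Put $Z_N=\sum_{n=1}^N\one_{A_n}$ and $g_N=\sum_{n=0}^Nu_n^k$. As $P(A_n)=q_n^k$, \eqref{eq: qu} gives
\[
\EE[Z_N]\ge u_0^{-k}g_N-1\longrightarrow\infty .
\]
For $j\ge1$, the distance from a point of $[n,n+1)$ to a point of $[n+j,n+j+1)$ lies in $(j-1,j+1)$. Applying the strong Markov property to each site at its first mark in $[n,n+1)$, we obtain
\[
P(A_n\cap A_{n+j})\le P(A_n)\,(u_{j-1}+u_j)^k .
\]
Hence $\EE[Z_N^2]\le\EE[Z_N](1+2^{k+1}g_N)\le C\,\EE[Z_N]^2$ for large $N$. By the Paley--Zygmund inequality, $P(Z_N\ge\EE[Z_N]/2)$ is bounded away from zero. So with positive probability infinitely many $A_n$ occur.

Consider now
\[
\Delta=\lim_{N\to\infty}\ \inf\Big\{\max_{x,y\in V}|S^x_{n_x}-S^y_{n_y}|\ ;\ n_x\ge N\text{ for all }x\in V\Big\}.
\]
A permutation of finitely many of the i.i.d.\ vectors $(T_n^x)_{x\in V}$, $n\ge1$, leaves $S^x_n$ unchanged for all large $n$, and so it leaves $\Delta$ unchanged. By the Hewitt--Savage law, $P(\Delta\le1)$ is $0$ or $1$. If infinitely many $A_n$ occur then $\Delta\le1$, so this probability is $1$. Almost surely, then, there are arbitrarily late intervals of length less than $2$ that contain a cure mark of every site. Each of them lies in an interval $(n,n+3]$ with $n$ an integer.
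\end{proof}

\subsection{Proof of extinction in items (1) and (2) of Theorem \ref{th: main}}
Suppose that \eqref{eq: U} fails. By Proposition \ref{pr: meet} we can select, as a function of the cure marks, infinitely many disjoint intervals $(n,n+3]$ in which every site has a cure mark. Given $\mathcal R$, they are free of infection marks independently, each with probability $e^{-3\lambda|E|}$. Almost surely one of them is free of infection marks, and no path crosses it. So the RCP dies out, and item (1) is proved.

To finish item (2) we show that \eqref{eq: U} implies \eqref{eq: M}, for every $\mu$ and $k\ge2$. We use the well known bound $U[0,t]\ge t/m(t)$; see \cite{E73}. To check it, let $\sigma=\min\{n;\ S_n>t\}$. Then $\EE[\sigma]=U[0,t]$ and $\sum_{n\le\sigma}\min(T_n,t)\ge t$, and Wald's identity applies. For $n\ge1$ and $t\in[n,n+1)$ we thus have
\[
\frac1{m(t)}\le\frac{U[0,t]}t\le2\,\frac{u_0+\cdots+u_n}{n+1}.
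\]
By Hardy's inequality,
\[
\int_1^\infty\frac{dt}{m(t)^k}\le\Big(\frac{2k}{k-1}\Big)^k\sum_{n\ge0}u_n^k .
\]

\subsection{Proof of item (3) of Theorem \ref{th: main}}
The sequence $(u_n)$ is bounded, by \eqref{eq: qu}. In view of item (1), it is therefore enough to construct $\mu$ with the required tail and with $\sum_nu_n^3=\infty$. We arrange long runs in which all the large waiting times are nearly equal. After $i$ of them the position of the renewal process is known up to an error of order $\sqrt i$, and this contributes a multiple of $1/i$ to the sum.

We will choose sequences $1=p_1>p_2>\cdots\to0$ and $0=a_0<a_1<\cdots$ with $a_j>a_{j-1}+1$, and take
\[
T_n=a_{\kappa_n}+\xi_n .
\]
Here the $\kappa_n$ are positive integers with $P(\kappa_n\ge j)=p_j$, the $\xi_n$ are uniform on $[0,1]$, and all these variables are independent. The law $\mu$ of $T_n$ then has a density bounded by $1$.

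Let $j\ge1$, and suppose that $p_1,\ldots,p_j$ and $a_0,\ldots,a_{j-1}$ have been chosen. Let $\sigma_1<\sigma_2<\cdots$ be the indices $n$ with $\kappa_n\ge j$, and put
\[
Y_i=\sum_{n\le\sigma_i}\big(\xi_n+a_{\kappa_n}\one_{\{\kappa_n<j\}}\big).
\]
This is a random walk whose law depends only on the constants already chosen. Its increments are bounded by a constant times a geometric variable, so they have finite mean $b>0$ and finite variance $v$. Put $w=4\sqrt v+2$, and choose an integer $N$ such that $\sum_{i\le N}1/i\ge8w^2j$. Set $p_{j+1}=p_j/(4N)$. Then choose
\[
a_j>\max\{a_{j-1}+1,\ w\sqrt N\}\quad\text{such that}\quad h(t)\le p_{j+1}\text{ for all }t\ge a_j .
\]
This completes the construction. For $t\in[a_j,a_{j+1})$ we have $\mu(t,\infty)\ge p_{j+1}\ge h(t)$, as required.

Fix $j$ and keep the notation of the $j$-th step. With probability at least $1-Np_{j+1}/p_j=3/4$, we have $\kappa_{\sigma_i}=j$ for all $i\le N$, and in that case $S_{\sigma_i}=ia_j+Y_i$ for all $i\le N$. Let $J_i$ be the closed interval with center $i(a_j+b)$ and length $4\sqrt{vi}$. By Chebyshev's inequality, $|Y_i-bi|\le2\sqrt{vi}$ with probability at least $3/4$. Hence
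\[
U(J_i)\ge P(S_{\sigma_i}\in J_i)\ge\tfrac12,\qquad1\le i\le N .
\]
The interval $J_i$ meets at most $w\sqrt i$ of the intervals $[n,n+1)$. By H\"older's inequality, these contribute at least $1/(8w^2i)$ to $\sum_nu_n^3$. No unit interval is counted twice, because $J_1,\ldots,J_N$ are at mutual distances at least $a_j-4\sqrt{vN}>2$. So
\[
\sum_{n\ge0}u_n^3\ge\frac1{8w^2}\sum_{i\le N}\frac1i\ge j .
\]
As $j$ is arbitrary, the sum is infinite.

\section{Appendix}

\noindent Both proofs below use the Fej\'er kernel
\[
F(x)=\int_\RR e^{-i\theta x}\chi(\theta)\,d\theta=\Big(\frac{\sin(\eta x/2)}{\eta x/2}\Big)^2,\qquad\chi(\theta)=\frac1\eta\Big(1-\frac{|\theta|}\eta\Big)_+ .
\]
It is nonnegative and integrable, and $F\ge1/2$ on $[-1,1]$. The first half of the next proof is a case of the Hardy--Littlewood--Paley refinement of the Hausdorff--Young inequality (see \cite[Chapter XII]{Z}); we give a direct argument.

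\begin{proof}[Proof of Proposition \ref{pr: fourier}]
Put $x_j=4^{jk/(k-1)}\ell_j$, and suppose first that $\sum_jx_j^{k-1}<\infty$. Let $U_N=\sum_{n=0}^{N-1}\mu^{*n}$ and $f_N=F*U_N$. Then
\[
f_N(x)=\int_\RR e^{-i\theta x}g_N(\theta)\,d\theta,\qquad g_N=\chi\sum_{n=0}^{N-1}(1-\psi)^n .
\]
Summing the geometric series gives $|g_N|\le2g/\eta$, where $g=\one_{[-\eta,\eta]}/|\psi|$. On $[n,n+1)$ we have $f_N\ge\frac12U_N[n,n+1)$, and Fourier inversion gives $\int f_N^k=2\pi g_N^{*k}(0)$. Letting $N\to\infty$, we obtain
\[
\sum_{n\ge0}u_n^k\le C\int_{\RR^{k-1}}g(\theta_1)\cdots g(\theta_k)\,d\theta_1\cdots d\theta_{k-1},\qquad\theta_k=-\sum_{i<k}\theta_i .
\]
The measure $d\theta_1\cdots d\theta_{k-1}$ on the hyperplane $\theta_1+\cdots+\theta_k=0$ is invariant under permutations of the $k$ coordinates. At the cost of a factor $k$, we may thus restrict the integral to the set where $g(\theta_k)$ is the smallest factor. The integral is therefore at most
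\[
k\int_{\RR^{k-1}}\Big(\min_{i<k}g(\theta_i)\Big)\prod_{i<k}g(\theta_i)\,d\theta_i=k\int_0^\infty H(y)^{k-1}dy,
\]
where $H(y)=\int g\,\one_{\{g>y\}}$. Splitting according to $4^{-i-1}<|\psi|\le4^{-i}$, we find that $H(y)\le8\sum_{i\ge j}4^i\ell_i$ for $y\ge4^j$. Hence
\[
\int_1^\infty H(y)^{k-1}dy\le C\sum_{j\ge0}\Big(\sum_{d\ge0}4^{-d/(k-1)}x_{j+d}\Big)^{k-1}\le C\sum_{j\ge0}x_j^{k-1},
\]
by Minkowski's inequality. For $y\le1$ we have $H(y)\le2\eta+8\sum_{i\ge0}4^i\ell_i$, which is finite because $(x_j)$ is bounded. So $\sum_nu_n^k<\infty$.

For the converse, let $W_\delta=\sum_{n\ge0}(1+\delta)^{-n-1}\mu^{*n}$ for $\delta>0$. The finite measures $\nu_j=W_{4^{-j}}-W_{4^{1-j}}$, $j\ge0$, are nonnegative, and $\sum_j\nu_j\le U$. Fix $j$ and put $\delta=4^{-j}$. As in \eqref{eq: resolvent},
\[
\hat\nu_j(\theta):=\int e^{i\theta x}\nu_j(dx)=\frac{3\delta}{(\delta+\psi(\theta))(4\delta+\psi(\theta))}.
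\]
Suppose that $|\psi(\theta)|\le\delta$. Since $\re\psi\ge0$, the two factors in the denominator have arguments at most $\pi/4$ and $\pi/12$ in absolute value. Their moduli are at most $2\delta$ and $5\delta$. Thus $\re\hat\nu_j(\theta)\ge3/(20\delta)\ge4^j/7$.

Write $\ell=\ell_{j+1}>0$, $w(x)=\int_{\Theta_{j+1}}e^{i\theta x}d\theta$ and $f=|w|^2$. By \eqref{eq: subadd}, $|\psi(\theta-\theta')|\le\delta$ for all $\theta,\theta'\in\Theta_{j+1}$. So
\[
\int f\,d\nu_j=\int_{\Theta_{j+1}}\int_{\Theta_{j+1}}\re\hat\nu_j(\theta-\theta')\,d\theta\,d\theta'\ge4^j\ell^2/7 .
\]
Let $b_n$ be the maximum of $f$ on $[n,n+1]$. Then $b_n\le\ell^2$. By Plancherel's identity and $\eta\le1$,
\[
\sum_nb_n\le\int_\RR(f+|f'|)\le\|w\|_2^2+2\|w\|_2\|w'\|_2\le6\pi\ell .
\]
H\"older's inequality now gives
\[
(4^j\ell^2/7)^k\le\Big(\sum_nb_n\,\nu_j[n,n+1)\Big)^k\le(6\pi\ell)^{k-1}\,\ell^2\sum_n\nu_j[n,n+1)^k .
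\]
That is, $4^{jk}\ell_{j+1}^{\,k-1}\le C\sum_n\nu_j[n,n+1)^k$. We sum over $j$ and use $\sum_j\nu_j[n,n+1)^k\le u_n^k$ to conclude.
\end{proof}

The last estimate is an application of Riesz products; see \cite[Chapter V]{Z}.

\begin{proposition}\label{pr: slow}
If $\mu(t,\infty)$ is slowly varying, then $\ell_j\le C\,32^{-j}$.
\end{proposition}

\begin{proof}
The positive numbers $b_n=\mu(3^n,\infty)$ decrease to $0$, and $b_{n+1}/b_n\to1$. Let $r=2^{-1/6}$ and $n_i=\min\{n\ge0;\ b_n\le r^i\}$. Then $b_{n_i+1}\sim b_{n_i}\sim r^i$, so the interval $(3^{n_i+1},3^{n_{i+1}}]$ has $\mu$-measure asymptotic to $(1-r)r^i$. After discarding finitely many of these intervals and renumbering, we have intervals $I_1,I_2,\ldots\subset(3,\infty)$ with
\[
\inf I_{i+1}\ge3\sup I_i,\qquad\mu(I_i)\ge c\,2^{-i/6}.
\]
Let $X_1,X_2,\ldots$ be independent, with $X_i$ distributed as $T$ conditioned on $T\in I_i$, and put
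\[
Q(\theta)=\prod_{i=1}^{6j}(1+\cos\theta X_i)\ge0 .
\]
For $\theta\in\Theta_j$ and $i\le6j$,
\[
\EE[1-\cos\theta X_i]\le\frac{\re\psi(\theta)}{\mu(I_i)}\le\frac{2^{-j}}c,
\]
which is at most $1/5$ when $j$ is large. For such $j$ we get $\EE[Q(\theta)]\ge(9/5)^{6j}\ge32^j$ on $\Theta_j$.

On the other hand, $Q(\theta)-1$ is a linear combination of functions $e^{i\theta\xi}$, where $\xi=\sum_l\epsilon_lX_l$ with $\epsilon_l\in\{-1,0,1\}$ not all zero. Since $X_{l+1}\ge3X_l$ and $X_1>3$, each such $\xi$ has $|\xi|>1\ge\eta$. So $\int F(\theta)e^{i\theta\xi}d\theta=2\pi\chi(\xi)=0$, and $\int FQ=\int F=2\pi/\eta$. Taking expectations and using $F\ge1/2$ on $\Theta_j$, we conclude that $\frac12\,32^j\ell_j\le2\pi/\eta$ for all large $j$.
\end{proof}

\end{document}
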